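\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ides}{\operatorname{Ides}}
\newcommand{\ides}{\operatorname{ides}}
\newcommand{\Lmin}{\operatorname{Lmin}}
\newcommand{\Rmax}{\operatorname{Rmax}}
\newcommand{\ifp}{\operatorname{ifp}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\lead}{\ell}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\begin{document}

\title{The Burstein--Pantone conjecture and inverse descents\\ for Egge triples}
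\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Egge conjectured, and Burstein--Pantone and Bloom--Burstein proved, that $\{2143,3142,\tau\}$ is Wilf-equivalent to $\{2413,3142\}$ for five patterns $\tau$ of length six. For $\tau=246135$, Burstein and Pantone conjectured that $3142$ can be dropped from both sides, and asked for a bijection that preserves $3142$-avoidance. We prove their conjecture by constructing such a bijection. It also preserves the sets of inverse descents, left-to-right minima and right-to-left maxima. We then show that all five of Egge's equivalences remain true when the number of inverse descents is fixed.
\end{abstract}

\section{Introduction}

A permutation $\pi=\pi_1\ldots\pi_n$, of \emph{length} $|\pi|=n$, \emph{contains} the pattern $\tau$ if some subsequence of $\pi$ has the same relative order as $\tau$, and \emph{avoids} $\tau$ otherwise. Let $\Av(T)$ be the class of permutations avoiding each pattern in a set $T$, and let $\Av_n(T)$ consist of its members of length $n$. The sets $T_1$ and $T_2$ are \emph{Wilf-equivalent} if $|\Av_n(T_1)|=|\Av_n(T_2)|$ for every $n$. The equivalence is \emph{unbalanced} if the two sets have different numbers of patterns of some length.

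Write $\CC(\tau)=\Av(2143,3142,\tau)$. In 2012, Egge~\cite{Egge} conjectured that for
\begin{equation}\label{eq:egge}
\tau\in\{246135,\ 254613,\ 524361,\ 546132,\ 263514\}
\end{equation}
the class $\CC(\tau)$ is counted by the large Schr\"oder numbers, as is the class $\Av(2413,3142)$ of \emph{separable} permutations. Burstein and Pantone~\cite{BP} settled the first case, and Bloom and Burstein~\cite{BB} the other four. All five proofs compute generating functions. Burstein and Pantone also proposed that the first case is the restriction of a larger equivalence.

\begin{conjecture}[Burstein and Pantone~{\cite[Conjecture 3.1]{BP}}]\label{conj:BP}
The sets $\{2143,246135\}$ and $\{2413\}$ are Wilf-equivalent.
\end{conjecture}

They asked, moreover, for a bijective proof that preserves $3142$-avoidance. The conjecture is still listed as open in the recent paper of Bridges and Waite~\cite{BW}, who prove a different unbalanced equivalence by repeatedly swapping entries and report that the analogous map fails here. Our main result proves the conjecture and supplies the requested bijection.

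To state it, call $j$ an \emph{inverse descent} of $\pi$ if $j+1$ lies to the left of $j$. Let $\Ides(\pi)$ be the set of inverse descents and $\ides(\pi)$ their number. Let $\Lmin(\pi)$ and $\Rmax(\pi)$ be the sets of \emph{values} of the left-to-right minima and of the right-to-left maxima of $\pi$.

\begin{theorem}\label{thm:main}
For every $n\ge0$ there is an explicit bijection
\[
\Phi:\Av_n(2413)\longrightarrow\Av_n(2143,246135)
\]
that preserves $\Ides$, $\Lmin$ and $\Rmax$, and such that $\Phi(\pi)$ avoids $3142$ if and only if $\pi$ does.
\end{theorem}

In particular, $\Phi$ maps the separable permutations onto $\CC(246135)$. Stankova~\cite{Stankova} proved that $2413$ is Wilf-equivalent to $1342$, so B\'ona's enumeration~\cite{Bona} of $\Av(1342)$ now gives
\[
\sum_{n\ge0}|\Av_n(2143,246135)|\,x^n=\frac{32x}{1+20x-8x^2-(1-8x)^{3/2}}.
\]
According to the computations reported in~\cite{BP}, this was, up to symmetry, the last undecided equivalence between a pattern of length $4$ and a pair of patterns of lengths $4$ and $k>4$. The other four Egge triples therefore have no such extension. Their enumeration can nevertheless be refined.

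\begin{theorem}\label{thm:ides}
For each $\tau$ in \eqref{eq:egge} and every $n\ge0$,
\[
\sum_{\pi\in\Av_n(2143,3142,\tau)}q^{\ides(\pi)}=\sum_{\pi\in\Av_n(2413,3142)}q^{\ides(\pi)}.
\]
\end{theorem}

Egge's conjecture is the case $q=1$. As the separable permutations are closed under inversion, the right-hand side is their descent polynomial. Fu, Lin and Zeng~\cite{FLZ} proved that this polynomial is $\gamma$-positive, hence palindromic and unimodal, so the same is true on the left. Lin and Kim~\cite{LK} determined the classes defined by two patterns of length $4$ that have this descent polynomial.

\begin{remark}
Theorem~\ref{thm:ides} holds with the set $\Ides$ in place of its size only for $\tau=246135$. Indeed, the members of $\CC(\tau)$ of length $6$ are those of $\Av_6(2143,3142)$ other than $\tau$. By Theorem~\ref{thm:main} we would thus need $\Ides(\tau)=\Ides(246135)=\{1,3,5\}$, whereas the other four patterns give $\{1,3,4\}$, $\{1,3,4\}$, $\{2,3,4\}$ and $\{1,4,5\}$. With ordinary descents the identity fails at $n=4$, since $2143$ has two descents and $2413$ has one.
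\end{remark}

The paper is organized as follows. Section~\ref{sec:bijection} proves Theorem~\ref{thm:main}, and with it the first case of Theorem~\ref{thm:ides}. There we remove from a permutation its last entry and all larger entries, and find families of subsets of the two classes that obey the same recursion under this operation. Section~\ref{sec:three} treats $254613$, $524361$ and $546132$ by a single application of the kernel method, and Section~\ref{sec:263514} treats $263514$. These last four cases are proved with generating functions; we do not give bijections for them.

The rest of this section sets up notation, together with the tools for Sections~\ref{sec:three} and~\ref{sec:263514}. We write $\oplus$ and $\ominus$ for the sum and skew sum. Every permutation is uniquely a sum of nonempty sum-indecomposable permutations, its \emph{components}, and \emph{skew components} are defined likewise. The empty permutation $\emptyset$ has no components. Whenever an occurrence of a pattern is under discussion, $p_j$ denotes its $j$th smallest entry. Thus an occurrence of $2413$ reads $p_2p_4p_1p_3$.

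For a fixed $\tau$ in \eqref{eq:egge}, put
\begin{equation}\label{eq:series}
F=1+f=\sum_{\pi\in\CC(\tau)}x^{|\pi|}q^{\ides(\pi)},\qquad G=1+qf,\qquad \alpha=\frac fF,
\end{equation}
and
\begin{equation}\label{eq:z}
z=\alpha-\frac{qf^2}{G}=\frac{\alpha(1-qf^2)}{G}.
\end{equation}
Note that $1-\alpha=1/F$ and $1+(q-1)\alpha=G/F$.

\begin{lemma}\label{lem:target}
If $z=x$, then Theorem~\ref{thm:ides} holds for $\tau$.
\end{lemma}

\begin{proof}
Clearing denominators in $z=x$ gives
\[
f=x+(1+q)xf+qxf^2+qf^3.
\]
This equation has exactly one solution in $x\mathbb{Q}[q][[x]]$. By~\cite[Section 2]{FLZ}, it is satisfied by the generating function of the nonempty separable permutations by length and descents, or equivalently by length and inverse descents.
\end{proof}

Next we recast the decomposition of $\Av(2143,3142)$ by left-to-right maxima (LR-maxima), which is due to Bloom and Burstein~\cite{BB}, so that it keeps track of inverse descents. (A symmetry of this whole class was enumerated by Miner and Pantone~\cite{MP}.) Let $\lead(\pi)$ be the length of the initial increasing run of $\pi$. A \emph{marked permutation} is a permutation $\sigma$ whose first $k$ entries, for some $0\le k\le\lead(\sigma)$, are designated as \emph{marks}. The other entries form its \emph{body}. A \emph{strip} is a nonempty marked permutation whose largest entry belongs to the body.

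Suppose we are given strips $\sigma^1,\ldots,\sigma^g$, where $g\ge0$, and integers $r_1,\ldots,r_g\ge1$ and $r_{g+1}\ge0$. Shift the strips to consecutive intervals of values, with $\sigma^g$ lowest and $\sigma^1$ highest, and let $\beta^i$ be the shifted body of $\sigma^i$. Above them take $r_1+\cdots+r_{g+1}$ further values, the \emph{top entries}. Now form
\begin{equation}\label{eq:stack}
\pi=M\ T_1\,\beta^1\ T_2\,\beta^2\cdots T_g\,\beta^g\ T_{g+1},
\end{equation}
where $M$ lists all the marks in increasing order, $T_1\cdots T_{g+1}$ lists the top entries in increasing order, and $|T_i|=r_i$. We call this construction {\tt stacking}. The following evident properties of $\pi$ will be used to locate patterns.
\begin{itemize}
\item[(S1)] The body entries are exactly the entries that are not LR-maxima.
\item[(S2)] Two body entries that form an increasing pair lie in the same body.
\item[(S3)] Each body occupies consecutive positions, and each strip consecutive values.
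\end{itemize}

\begin{lemma}\label{lem:stack}
Every $\pi\in\Av(2143,3142)$ is obtained by {\tt stacking} in exactly one way. A permutation \eqref{eq:stack} avoids $2143$ and $3142$ if and only if all its strips do. Moreover,
\[
\ides(\pi)=\sum_{i=1}^g\bigl(\ides(\sigma^i)+1\bigr)\qquad\text{and}\qquad \lead(\pi)=|M|+r_1.
\]
\end{lemma}

\begin{proof}
The increasing permutations are the case $g=0$. For any other $\pi\in\Av(2143,3142)$, let $\mu$ be the largest entry that is not an LR-maximum. The entries above $\mu$ increase; declare them to be the top entries. The first of them, $h$, precedes $\mu$. The entries before $h$ also increase, since a decreasing pair followed by $h\mu$ would be a $2143$; declare them to be the marks. The top entries cut the remaining entries into maximal nonempty factors $\beta^1,\ldots,\beta^g$. If $y\in\beta^i$ and $y'\in\beta^j$ with $i<j$, and $h'$ is a top entry between them, then $y>y'$, as otherwise $hyh'y'$ is a $3142$. So we may take for $\sigma^i$ the entries with values in $(\max\beta^{i+1},\max\beta^i]$, where $\max\beta^{g+1}=0$. All these choices are forced by (S1) and the definition of a strip.

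Now let $\pi$ be as in \eqref{eq:stack}. In an occurrence of $2143$, the entries $p_1,p_3$ lie in one body by (S1) and (S2). By (S3), $p_4$ lies in that body and $p_2$ in its strip. In an occurrence of $3142$, the entries $p_1,p_2$ lie in one body, hence so does $p_4$, and then $p_3$ lies in its strip. This proves the second claim.

Finally, the inverse descents of $\pi$ are those inside the strips together with the largest value of each strip, and the initial increasing run of $\pi$ is $MT_1$.
\end{proof}

Accordingly, we give a strip $\sigma$ with $k$ marks the \emph{weight} $x^{|\sigma|-k}v^kq^{\ides(\sigma)+1}$. A strip whose body has pattern $\beta$ is specified by the number of marks in each \emph{slot} of $\beta$. Here slot $0$ lies below the value $1$, and slot $j$ lies between the values $j$ and $j+1$, for $1\le j<|\beta|$. An occupied slot $j\ge1$ accounts for exactly one inverse descent, while slot $0$ accounts for none. Set
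\begin{equation}\label{eq:cd}
c=1+\frac{qv}{1-v}=\frac{1+(q-1)v}{1-v},\qquad d=\frac q{1-v}.
\end{equation}
A slot $j\ge1$ that may hold any number of marks then contributes the factor $d$ if $j\in\Ides(\beta)$, and $c$ otherwise. Slot $0$, together with the extra $q$ in the weight, contributes $d$.

\section{The classes $\Av(2143,246135)$ and $\CC(246135)$}\label{sec:bijection}

Throughout this section, let
\[
\PP=\Av(2413)\qquad\text{and}\qquad\VV=\Av(2143,246135).
\]
For $m\ge0$, let $\PP(m)$ be the set of members of $\PP$ with at least $m$ components. For $a,b\ge0$, let $\VV(a,b)$ be the set of $\pi\in\VV$ of length at least $a+b$ that satisfy the following conditions, in which $A$ denotes the first $a$ entries of $\pi$ and $B$ the last $b$ entries.
\begin{itemize}
\item[(V1)] The word $AB$ is increasing.
\item[(V2)] No occurrence of $2413$ has its first two entries in $A$.
\item[(V3)] No occurrence of $2413$ has its last two entries in $B$.
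\end{itemize}
Thus $\PP(0)=\PP$ and $\VV(0,0)=\VV$, while $\PP(1)$ and $\VV(0,1)$ consist of all the nonempty members of these classes. We will construct bijections $\PP(a+b)\to\VV(a,b)$ for all $a$ and $b$ simultaneously.

Let $\pi^*$ be the $180^\circ$ rotation of $\pi$, so that $\pi^*_i=n+1-\pi_{n+1-i}$ with $n=|\pi|$. Rotation fixes each of $2413$, $3142$, $2143$ and $246135$. Hence it maps $\PP(m)$ onto itself and $\VV(a,b)$ onto $\VV(b,a)$. Also,
\begin{equation}\label{eq:rotate}
\Ides(\pi^*)=\{n-j\mid j\in\Ides(\pi)\},\qquad \Lmin(\pi^*)=\{n+1-j\mid j\in\Rmax(\pi)\}.
\end{equation}

\subsection{Two decompositions}

If $\pi$ has last entry $e$, we call the entries smaller than $e$ \emph{low} and those larger than $e$ \emph{high}. The low entries form a permutation $\low(\pi)$ of length $e-1$. We set $\low(\emptyset)=\emptyset$.

A \emph{cap} is either the pair $(\emptyset,0)$, or a pair $(\omega,k)$ in which $k\ge0$ and $\omega$ is a nonempty permutation whose entries $1,\ldots,k$ appear in increasing order and whose last entry exceeds $k$. The entries $1,\ldots,k$ are the \emph{pegs} of the cap.

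Let $(\omega,k)$ be a cap, and let $\rho$ be a permutation of length $e-1$, written as a concatenation $\rho=L\,X_1\cdots X_k\,Y$ with each $X_i$ nonempty. Let $\omega'$ be the word obtained from $\omega$ by replacing each peg $i$ by $X_i$ and each other entry $j$ by $j+e-k$. We say that the permutation
\begin{equation}\label{eq:glue}
\pi=L\ \omega'\ Y\ e
\end{equation}
is obtained by {\tt gluing}. Observe that $\low(\pi)=\rho$. We use two choices of factorization, illustrated in Figure~\ref{fig:glue}.
\begin{itemize}
\item For $m\ge1$, write $\pi=P_m(\omega,k,\rho)$ if $L$ consists of the first $m-1$ \emph{components} of $\rho$ and $X_1,\ldots,X_k$ are the next $k$ components.
\item For $a\ge0$, write $\pi=V_a(\omega,k,\rho)$ if $L$ consists of the first $a$ \emph{entries} of $\rho$ and $X_1,\ldots,X_k$ are the next $k$ entries.
\end{itemize}
Each of the maps $P_m$ and $V_a$ is injective. Indeed, $\pi$ determines $\rho$, and the cap is empty exactly when $\pi$ has no high entry. Otherwise the low entries to the left of the last high entry are $LX_1\cdots X_k$, which determines $k$ and then $\omega$.

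\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\begin{scope}
\fill[blue!10!white] (0,0) rectangle (8,4);
\fill[red!10!white] (0,5) rectangle (8,8);
\draw[step=1cm,lightgray,very thin] (0,0) grid (8,8);
\foreach \y [count=\i] in {6,2,1,7,4,3,8,5} {\node at (\i-0.5,\y-0.5) {$\times$};}
\node at (4,-1) {$P_1(31425,2,2143)$};
\end{scope}
\begin{scope}[shift={(13,0)}]
\fill[blue!10!white] (0,0) rectangle (8,4);
\fill[red!10!white] (0,5) rectangle (8,8);
\draw[step=1cm,lightgray,very thin] (0,0) grid (8,8);
\foreach \y [count=\i] in {6,2,7,4,8,3,1,5} {\node at (\i-0.5,\y-0.5) {$\times$};}
\node at (4,-1) {$V_0(31425,2,2431)$};
\end{scope}
\end{tikzpicture}
\caption{The two kinds of {\tt gluing}, with the same cap. The low entries are in the blue region and the high entries in the red region. The pegs are replaced by components on the left and by single entries on the right.}
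\label{fig:glue}
\end{center}
\end{figure}

The first lemma is a variant of the familiar decomposition of $2413$-avoiders at an extreme entry; compare Stankova~\cite{Stankova} and Bloom~\cite{Bloom}, where the structure of this class is used to construct a statistic-preserving bijection with $\Av(1423)$.

\begin{lemma}\label{lem:P}
For $m\ge1$, the map $P_m$ is a bijection onto $\PP(m)$ from the set of triples $(\omega,k,\rho)$ such that $(\omega,k)$ is a cap, $\omega\in\PP$ and $\rho\in\PP(m-1+k)$.
\end{lemma}

\begin{proof}
Let $\pi\in\PP(m)$ have last entry $e$, and put $\rho=\low(\pi)$. The last component of $\pi$ contains $e$ and all the high entries, so the first $m-1$ components of $\pi$ are also those of $\rho$. If there are no high entries, then $\pi=P_m(\emptyset,0,\rho)$.

Suppose there are high entries. If a high entry $h$ lies between low entries $y$ and $y'$, with $y$ on the left, then $y<y'$, since otherwise $yhy'e$ is a $2413$. Hence no high entry interrupts a component of $\rho$. Let $m-1+k$ be the number of components of $\rho$ to the left of the last high entry. Take the factor of $\pi$ that starts just after the first $m-1$ components and ends at the last high entry, and keep only one entry from each of the $k$ components of $\rho$ in it. The resulting pattern $\omega$ lies in $\PP$, the pair $(\omega,k)$ is a cap, and $\pi=P_m(\omega,k,\rho)$.

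Conversely, let $\pi=P_m(\omega,k,\rho)$ for a triple as in the statement. The components in $L$ are components of $\pi$, and $e$ lies in a further one, so $\pi$ has at least $m$ components. Suppose that $p_2p_4p_1p_3$ is an occurrence of $2413$. Since $\rho\in\PP$, the entry $p_4$ is high. Low entries separated by a high entry lie in different components of $\rho$ and so form an increasing pair. Therefore $p_2$ is high, and so is $p_3$. The occurrence thus lies in $\omega'$ and uses at most one low entry. This gives a $2413$ in $\omega$, a contradiction.
\end{proof}

The next lemma is the heart of the proof. It shows that the sets $\VV(a,b)$ obey the same recursion, with $a+b$ in the role of $m$.

\begin{lemma}\label{lem:V}
For $a\ge0$ and $b\ge1$, the map $V_a$ is a bijection onto $\VV(a,b)$ from the set of triples $(\omega,k,\rho)$ such that $(\omega,k)$ is a cap, $\omega\in\VV$ and $\rho\in\VV(a+k,b-1)$.
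\end{lemma}

\begin{proof}
Let $\pi\in\VV(a,b)$ have first $a$ entries $A$ and last $b$ entries $B=B'e$, and put $\rho=\low(\pi)$. By (V1), all entries of $A$ and $B'$ are low. If there are no high entries, then $\rho\in\VV(a,b-1)$ and $\pi=V_a(\emptyset,0,\rho)$.

Otherwise let $h$ be the last high entry; it lies after $A$ and before $B'$. Let $A'$ be the word of low entries to the left of $h$, and let $a+k$ be its length. Then $A'$ is a prefix of $\rho$ disjoint from the suffix $B'$. We check that $\rho\in\VV(a+k,b-1)$.
\begin{itemize}
\item The word $A'$ is increasing, since a decreasing pair in it followed by $he$ would be a $2143$. If $y\in A'$ were larger than $y'\in B'$, then $yhy'e$ would violate (V3) for $\pi$. Hence $A'B'$ is increasing, which is (V1).
\item Suppose that $p_2p_4p_1p_3$ is a $2413$ in $\rho$ with $p_2,p_4\in A'$. As $A'$ is increasing, $p_1$ is not in $A'$, so it lies to the right of $h$. Then $p_2\,p_4\,h\,p_1\,p_3\,e$ is a $246135$ in $\pi$, which is impossible. This proves (V2).
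\item Condition (V3) is inherited from $\pi$.
\end{itemize}
Let $\omega\in\VV$ be the pattern of the factor of $\pi$ that starts at position $a+1$ and ends at $h$. Then $(\omega,k)$ is a cap and $\pi=V_a(\omega,k,\rho)$.

Conversely, let $\pi=V_a(\omega,k,\rho)$ for a triple as in the statement. Let $A'$ be the first $a+k$ entries of $\rho$ and $B'$ its last $b-1$ entries. The word $A'$ is increasing, and it contains every low entry of $\pi$ that lies to the left of a high entry. Also, $\omega'$ has pattern $\omega$. An occurrence of $2143$ or $246135$ in $\pi$ cannot lie in $\rho$, and its largest entry is not its last, so its largest entry is high.

\medskip
\texttt{Case 1:} $\pi$ has an occurrence $p_2p_1p_4p_3$ of $2143$.

\smallskip
If $p_2$ were low, then $p_2p_1$ would be a decreasing pair in $A'$. So $p_2$ and $p_3$ are high, and the occurrence lies in $\omega'$. This contradicts $\omega\in\VV$.

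\medskip
\texttt{Case 2:} $\pi$ has an occurrence $p_2p_4p_6p_1p_3p_5$ of $246135$.

\smallskip
If $p_4$ were low, then $p_2,p_4\in A'$ and $p_2p_4p_1p_3$ would violate (V2) for $\rho$. So $p_4$ and $p_5$ are high. Now $p_2$ is high too, since otherwise $p_2p_1$ is a decreasing pair in $A'$. Again the occurrence lies in $\omega'$, a contradiction.

\medskip
Thus $\pi\in\VV$. Its first $a$ entries $A$ form a prefix of $A'$, and its last $b$ entries are $B=B'e$, so (V1) holds. A $2413$ with its first two entries in $A$ has only low entries, so (V2) for $\rho$ implies (V2) for $\pi$. Finally, suppose that $p_2p_4p_1p_3$ is a $2413$ with $p_1,p_3\in B$. Then $p_1\in B'$ and $p_2$ is low. If $p_4$ is low, the occurrence violates (V3) for $\rho$. If $p_4$ is high, then $p_2\in A'$, and $p_2>p_1$ violates (V1) for $\rho$. Hence $\pi\in\VV(a,b)$.
\end{proof}

\subsection{Statistics}

We now check that the two kinds of {\tt gluing} have the same effect on the statistics of interest. To handle $3142$ we need an auxiliary one. Let $\ifp(\pi)$, the number of \emph{initial fixed points}, be the largest $r\ge0$ such that $\pi$ begins with $1\,2\ldots r$.

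In the next two lemmas, $\pi$ is obtained from a triple $(\omega,k,\rho)$ as in either Lemma~\ref{lem:P} or Lemma~\ref{lem:V}, and $e=|\rho|+1$. For a set $S$ of integers, put $S^\uparrow=\{j+e-k\mid j\in S,\ j>k\}$.

\begin{lemma}\label{lem:stats}
We have
\begin{align*}
\Ides(\pi)&=\Ides(\rho)\cup\Ides(\omega)^\uparrow\cup\{e\mid\omega\ne\emptyset\},\\
\Rmax(\pi)&=\Rmax(\omega)^\uparrow\cup\{e\}.
\end{align*}
If the word $L$ in \eqref{eq:glue} is empty, then also
\begin{align*}
\Lmin(\pi)&=\Lmin(\rho)\cup\Lmin(\omega)^\uparrow\cup\{e\mid\rho=\emptyset\},\\
\ifp(\pi)&=\begin{cases}\ifp(\rho\oplus1)&\text{if }\omega=\emptyset,\\ \min\{\ifp(\rho),\ifp(\omega),k\}&\text{otherwise.}\end{cases}
\end{align*}
\end{lemma}

\begin{proof}
The low entries of $\pi$ appear in the same order as in $\rho$, the high entries appear in the same order as the non-pegs of $\omega$, and $e$ comes last. This gives the first two formulas. When $L$ is empty, a high entry is preceded by a low entry exactly when the corresponding entry of $\omega$ is preceded by a peg. This gives the third.

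For the last, let $\omega\ne\emptyset$. Then $\pi$ begins with $1\ldots r$ if and only if $\rho$ does and these $r$ entries precede every high entry. Each of them is then a component of $\rho$ by itself. So, for either kind of {\tt gluing}, they precede every high entry if and only if $\omega$ begins with $r$ pegs, that is, $r\le\min\{\ifp(\omega),k\}$.
\end{proof}

\begin{lemma}\label{lem:3142}
The permutation $\pi$ avoids $3142$ if and only if $\rho$ and $\omega$ avoid $3142$ and $\ifp(\low(\omega))\ge k$.
\end{lemma}

\begin{proof}
As $\rho$ and $\omega$ are patterns of $\pi$, we may assume that both avoid $3142$. If $\omega$ is empty, then $\pi=\rho\oplus1$ and the claim is clear, so let $\omega\neq\emptyset$. Call the cap \emph{bad} if $\omega$ has a subsequence $y\,i\,y'$ with $i\le k<y<y'$.

We first show that $\pi$ contains $3142$ if and only if the cap is bad. If it is bad, then the high entries corresponding to $y$ and $y'$, an entry of $X_i$, and $e$ form a $3142$. Conversely, let $p_3p_1p_4p_2$ be a $3142$ in $\pi$. It does not lie in $\rho$, so $p_4$ is high. Suppose that $p_3$ is low. Then $p_3p_2$ is a decreasing pair of low entries separated by a high entry, which is impossible in Lemma~\ref{lem:P}. Also, $p_3p_1$ is a decreasing pair of low entries to the left of a high entry, which is impossible in Lemma~\ref{lem:V}. So in both settings $p_3$ is high. As $\omega$ avoids $3142$, the entry $p_1$ is low. It lies between two high entries, hence in some $X_i$, and so the cap is bad.

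It remains to show that the cap is bad if and only if $\ifp(\low(\omega))<k$. Let $e'>k$ be the last entry of $\omega$. Since the pegs increase, $\ifp(\low(\omega))<k$ holds exactly when some entry $y$ with $k<y<e'$ precedes some peg $i$. In that case $y\,i\,e'$ shows that the cap is bad. Conversely, if $y\,i\,y'$ makes the cap bad, then $y<e'$, as otherwise $y\,i\,y'e'$ is a $3142$ in $\omega$.
\end{proof}

\subsection{The bijection}

Define length-preserving maps $\Phi_{a,b}:\PP(a+b)\to\VV(a,b)$, and abbreviate $\Phi=\Phi_{0,0}$, by setting $\Phi(\emptyset)=\emptyset$ and, on nonempty permutations,
\begin{align}
\Phi_{a,b}\bigl(P_{a+b}(\omega,k,\rho)\bigr)&=V_a\bigl(\Phi(\omega),\,k,\,\Phi_{a+k,b-1}(\rho)\bigr)&&\text{if }b\ge1,\label{eq:R1}\\
\Phi_{a,0}(\pi)&=\Phi_{0,a}(\pi^*)^*&&\text{if }a\ge1,\label{eq:R2}\\
\Phi_{0,0}(\pi)&=\Phi_{0,1}(\pi).\label{eq:R3}
\end{align}
In words, we remove caps until $b$ reaches $0$, then turn the permutation upside down and continue. Theorem~\ref{thm:main} is the case $a=b=0$ of the following proposition.

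\begin{prop}\label{prop:bijection}
For all $a,b\ge0$, the map $\Phi_{a,b}$ is a well-defined bijection, and
\begin{itemize}
\item[(i)] $\Phi_{a,b}$ preserves $\Ides$;
\item[(ii)] $\Phi_{0,b}$ preserves $\Rmax$ and the statistic $\pi\mapsto\ifp(\pi^*)$;
\item[(iii)] $\Phi_{a,0}$ preserves $\Lmin$ and $\ifp$;
\item[(iv)] $\Phi_{a,b}(\pi)$ avoids $3142$ if and only if $\pi$ does.
\end{itemize}
\end{prop}

\begin{proof}
We prove all the assertions together by induction on the length $n$. The case $n=0$ is trivial, so let $n\ge1$. In \eqref{eq:R1} both $\omega$ and $\rho$ have length less than $n$.

Whether $(\omega,k)$ is a cap depends only on $k$, $\Ides(\omega)$ and the last entry of $\omega$, which is $\min\Rmax(\omega)$. By induction, for lengths less than $n$, the map $(\omega,k)\mapsto(\Phi(\omega),k)$ is therefore a bijection from the caps with $\omega\in\PP$ to those with $\omega\in\VV$. For the same lengths, $\Phi_{a+k,b-1}$ is a bijection from $\PP(a+b-1+k)$ to $\VV(a+k,b-1)$. Lemmas~\ref{lem:P} and~\ref{lem:V} now show that \eqref{eq:R1} defines a bijection in length $n$ whenever $b\ge1$. It follows that \eqref{eq:R2} and \eqref{eq:R3} do so as well.

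For $b\ge1$, assertion (i) follows from Lemma~\ref{lem:stats} and induction. It extends to $b=0$ by \eqref{eq:rotate}, \eqref{eq:R2} and \eqref{eq:R3}.

For (ii) we may assume $b\ge1$, by \eqref{eq:R3}. The claim about $\Rmax$ follows from Lemma~\ref{lem:stats} and induction. The statistic $\ifp(\pi^*)$ counts the fixed points at the end of $\pi$. If the cap of $\pi$ is nonempty, it is $0$ for both $\pi$ and its image. If the cap is empty, then $\pi=\rho\oplus1$ is sent to $\Phi_{0,b-1}(\rho)\oplus1$, and induction applies.

For $a\ge1$, assertion (iii) follows from (ii) by rotation. For $a=0$ we have
\begin{equation}\label{eq:Phi}
\Phi\bigl(P_1(\omega,k,\rho)\bigr)=V_0\bigl(\Phi(\omega),k,\Phi_{k,0}(\rho)\bigr).
\end{equation}
The word $L$ is empty on both sides. By induction, $\Phi$ and $\Phi_{k,0}$ preserve $\Lmin$ and $\ifp$ on $\omega$ and $\rho$, respectively. Since $\ifp(\rho\oplus1)$ is determined by $\ifp(\rho)$ and $|\rho|$, Lemma~\ref{lem:stats} gives (iii).

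Finally, \eqref{eq:Phi} shows that for any nonempty $\omega\in\PP$ of length less than $n$ we have $\low(\Phi(\omega))=\Phi_{k',0}(\low(\omega))$ for some $k'\ge0$. By (iii),
\[
\ifp(\low(\Phi(\omega)))=\ifp(\low(\omega)).
\]
Lemma~\ref{lem:3142} and induction now give (iv) for $b\ge1$. The case $b=0$ follows from \eqref{eq:R2} and \eqref{eq:R3}, because $3142^*=3142$.
\end{proof}

For example, $2143=P_2(1,0,21)$, so $\Phi_{0,2}(2143)=V_0(1,0,21)=4213$, and hence $\Phi_{2,0}(2143)=4213^*=2431$. One checks likewise that $\Phi(31425)=31425$. Thus $\Phi$ sends the permutation $62174385$ on the left of Figure~\ref{fig:glue} to the permutation $62748315$ on the right.

\section{The classes $\CC(254613)$, $\CC(524361)$ and $\CC(546132)$}\label{sec:three}

For each of these three patterns, one strip in \eqref{eq:stack} is an arbitrary strip in the class, and the others are of a much simpler kind. If $\tau=254613$, call a strip in $\CC(\tau)$ \emph{restricted} when no mark lies in value between the two entries of an increasing pair of its body. If $\tau=524361$ or $546132$, call a strip in $\CC(\tau)$ \emph{restricted} when its body avoids $132$. The next lemma collects, in the language of strips, the structural observations of~\cite[Sections 2 and 3]{BB}.

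\begin{lemma}\label{lem:three}
The permutation \eqref{eq:stack} lies in $\CC(\tau)$ if and only if all its strips lie in $\CC(\tau)$ and
\begin{itemize}
\item $\sigma^2,\ldots,\sigma^g$ are restricted, when $\tau=254613$ or $546132$;
\item $\sigma^1,\ldots,\sigma^{g-1}$ are restricted, when $\tau=524361$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all the strips lie in $\CC(\tau)$. By Lemma~\ref{lem:stack}, we need only decide when $\pi$ contains $\tau$. We use (S1)--(S3) throughout.

\medskip
\texttt{Case 1:} $\tau=254613$.

\smallskip
In an occurrence of $\tau$, the entries $p_1,p_3$ lie in one body $\beta^i$, and $p_2$ lies in $\sigma^i$. The entry $p_4$ lies in a body $\beta^j$ with $j\le i$. If $j=i$, then $p_6$ lies in $\beta^i$ and $p_5$ in $\sigma^i$, so $\sigma^i$ contains $\tau$. Hence $j<i$. As $p_2$ precedes $p_4$, it is a mark, and $\sigma^i$ is not restricted. Conversely, let $i\ge2$, and let a mark lie in value between the entries of an increasing pair of $\beta^i$. That mark, one entry from each of $T_1,\beta^1,T_2$, and the pair form a $254613$.

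\medskip
\texttt{Case 2:} $\tau=546132$.

\smallskip
In an occurrence, $p_1p_3p_2$ is a $132$ in one body $\beta^i$. If the body entry $p_4$ were in $\beta^i$, the whole occurrence would lie in $\sigma^i$, as before. So $i\ge2$. Conversely, for $i\ge2$, one entry from each of $T_1,\beta^1,T_2$ and a $132$ in $\beta^i$ form a $546132$.

\medskip
\texttt{Case 3:} $\tau=524361$.

\smallskip
In an occurrence, $p_2p_4p_3$ is a $132$ in one body $\beta^i$. If the body entry $p_1$ were in $\beta^i$, then $p_6$ would be too, and the whole occurrence would lie in $\sigma^i$. So $i<g$. Conversely, for $i<g$, an entry of $T_i$, a $132$ in $\beta^i$, and one entry from each of $T_{i+1},\beta^{i+1}$ form a $524361$.
\end{proof}

Let $W(v)$ be the total weight of all strips in $\CC(\tau)$, and $U(v)$ that of the restricted ones. Recall the series $F,f,G,\alpha,z$ from \eqref{eq:series} and \eqref{eq:z}. As in~\cite{BB}, we use $\lead$ as a catalytic statistic. The kernel method then eliminates $W$ without any knowledge of $U$.

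\begin{lemma}\label{lem:kernel}
If the series $\varepsilon=\alpha-x(1+U(\alpha))$ is divisible by $z-x$ in $\mathbb{Q}[q][[x]]$, then $z=x$.
\end{lemma}

\begin{proof}
We work in $\mathbb{Q}[q,t][[x]]$, with $v=tx$. Set
\[
A(t)=\sum_{\pi\in\CC(\tau)}x^{|\pi|}q^{\ides(\pi)}t^{\lead(\pi)}.
\]
By Lemmas~\ref{lem:stack} and~\ref{lem:three},
\begin{equation}\label{eq:A}
\begin{split}
A(t)&=\frac1{1-v}+\frac{vW(v)}{1-v}\sum_{g\ge1}\left(\frac{xU(v)}{1-x}\right)^{g-1}\frac1{1-x}\\
&=\frac1{1-v}\left(1+\frac{vW(v)}{1-x-xU(v)}\right).
\end{split}
\end{equation}

Next we count the marked permutations in $\CC(\tau)$ in two ways, with $t$ recording the number of marks. A permutation $\pi$ can be given any number of marks from $0$ to $\lead(\pi)$. On the other hand, a marked permutation either consists entirely of marks, or is a strip with $r\ge0$ further marks above its body. Adding $r\ge1$ such marks creates one inverse descent, and does not leave the class, by Lemma~\ref{lem:three} with $g=1$. Therefore
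\begin{equation}\label{eq:marked}
\frac{F-tA(t)}{1-t}=\frac1{1-v}+\frac{c\,W(v)}{q}.
\end{equation}
Eliminating $A(t)$ between \eqref{eq:A} and \eqref{eq:marked} gives
\begin{equation}\label{eq:kernel}
(1-v)F-1=\frac{W(v)}q\left((1-t)\bigl(1+(q-1)v\bigr)+\frac{qtv}{1-x-xU(v)}\right).
\end{equation}
The kernel vanishes when
\begin{equation}\label{eq:root}
t=1+\frac{qxt^2}{\bigl(1+(q-1)tx\bigr)\bigl(1-x-xU(tx)\bigr)},
\end{equation}
and this equation determines a series $t\in\mathbb{Q}[q][[x]]$ one coefficient at a time. Substituting that series into \eqref{eq:kernel} gives $(1-tx)F=1$, that is, $tx=\alpha$. Now $1+(q-1)\alpha=G/F$ and $1-x-xU(\alpha)=1/F+\varepsilon$. So \eqref{eq:root}, multiplied by $x$, becomes $(\alpha-x)(1+F\varepsilon)=qf^2/G$, or
\[
(z-x)+(\alpha-x)F\varepsilon=0.
\]
If $\varepsilon=(z-x)\eta$, then $(z-x)\bigl(1+(\alpha-x)F\eta\bigr)=0$. The second factor has constant term $1$, so $z=x$.
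\end{proof}

It remains to compute $U(\alpha)$. Note that at $v=\alpha$ the slot weights \eqref{eq:cd} become $c=G$ and $d=qF$.

\subsection{The class $\CC(254613)$}

None of $2143$, $3142$, $254613$ is skew decomposable, so the class is closed under skew sums. Let $s$ be the sum of $x^{|\gamma|}q^{\ides(\gamma)+1}$ over its nonempty skew-indecomposable members $\gamma$. Since $\ides+1$ is additive under skew sums of nonempty permutations,
\begin{equation}\label{eq:s}
G=\frac1{1-s},\qquad\text{that is,}\qquad s=\frac{qf}G.
\end{equation}

A strip in the class is restricted exactly when each of its marks lies in the slot immediately below some skew component of the body. Conversely, take any nonempty body in the class and place marks in these slots. The result can be built from the top down by the operations $\sigma\mapsto\sigma\ominus\gamma$ and $\sigma\mapsto1\oplus\sigma$. It lies in the class, because none of the three patterns begins with $1$. Hence
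\[
1+U(v)=\left(1-\frac s{1-v}\right)^{-1},\qquad\text{and so}\qquad 1+U(\alpha)=\frac1{1-sF}=\frac G{1-qf^2}.
\]
By \eqref{eq:z}, we get $\varepsilon=(z-x)G/(1-qf^2)$. Lemmas~\ref{lem:kernel} and~\ref{lem:target} now prove Theorem~\ref{thm:ides} for $\tau=254613$.

\subsection{The classes $\CC(524361)$ and $\CC(546132)$}

Each of $2143$, $3142$, $524361$, $546132$ begins with a descent, and still contains $132$ after its first entry is deleted. In an occurrence of one of them in a strip, only the first entry can be a mark. So every strip with a $132$-avoiding body lies in both classes.

A nonempty $132$-avoider is uniquely of the form $\beta'\ominus(\beta''\oplus1)$, where $\beta'$ and $\beta''$ are arbitrary, possibly empty, $132$-avoiders. Weighting the slots as in \eqref{eq:cd}, we obtain
\[
U(v)=dN,\qquad\text{where}\qquad N=x(1+cN)(1+dN).
\]
Let $\mathcal N(X)$ be the power series in a new variable $X$, with coefficients in $\mathbb{Q}[q][[x]]$, defined by
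\[
\mathcal N=X(1+G\mathcal N)(1+qF\mathcal N),
\]
and put $H(X)=X(1+qF\mathcal N(X))$. When $X$ is replaced by a series in $x$ with zero constant term, $\mathcal N(X)$ is the only solution of this equation in $\mathbb{Q}[q][[x]]$. In particular, $x(1+U(\alpha))=H(x)$.

The series $N_0=f/(1-qf^2)$ satisfies
\[
1+GN_0=\frac F{1-qf^2}\qquad\text{and}\qquad 1+qFN_0=\frac G{1-qf^2}.
\]
By \eqref{eq:z}, it follows that $N_0=z(1+GN_0)(1+qFN_0)$. Thus $\mathcal N(z)=N_0$ and $H(z)=\alpha$. So $\varepsilon=H(z)-H(x)$, which is divisible by $z-x$. Lemmas~\ref{lem:kernel} and~\ref{lem:target} prove Theorem~\ref{thm:ides} for both patterns.

\section{The class $\CC(263514)$}\label{sec:263514}

Bloom and Burstein~\cite{BB} counted the last class through its simple permutations. We use strips once more. This time all the strips are subject to the same restriction, and no catalytic variable is needed.

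\subsection{The strips}

Call slot $j$ of a permutation $\beta$ \emph{blocked} if $\beta$ has an occurrence of $132$ with $p_1\le j<p_3$, or an occurrence of $2413$ with $p_1\le j<p_2$. In this section, a strip is \emph{restricted} if its body lies in $\CC(263514)$ and none of its marks is in a blocked slot.

\begin{lemma}\label{lem:263514}
The permutation \eqref{eq:stack} lies in $\CC(263514)$ if and only if all its strips are restricted.
\end{lemma}

\begin{proof}
We may assume that all the bodies lie in the class. An occurrence of $2143$ or $3142$ in a strip then consists of a mark followed by a $132$ in the body. Such an occurrence exists exactly when some mark is in a slot blocked by a $132$.

In an occurrence of $263514$ in $\pi$, the entries $p_3p_5p_1p_4$ form a $2413$ in one body $\beta^i$, by (S1) and (S2). By (S3), $p_2$ lies in $\sigma^i$. It is not in $\beta^i$, since otherwise the whole occurrence would be. So $p_2$ is a mark in a slot blocked by a $2413$. Conversely, such a mark, an entry of $T_1$ and the blocking $2413$ form a $263514$. The claim now follows from Lemma~\ref{lem:stack}.
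\end{proof}

\begin{lemma}\label{lem:blocked}
Let $\gamma\in\Av_n(2143,3142)$ be skew indecomposable, with $\gamma_n\ne n$. Then the slots $1,\ldots,n-1$ of $\gamma$ are all blocked.
\end{lemma}

\begin{proof}
Put $m=\gamma_1$ and $e=\gamma_n$. We claim that $m<e$. If not, let $h$ be the rightmost entry with $h\ge m$; it is not the last entry. As $\gamma$ is skew indecomposable, some entry $y$ weakly to the left of $h$ is smaller than some entry $y'$ to the right of $h$. Then $y<y'<m$, so $y$ lies strictly between $m$ and $h$ in position, and $myhy'$ is a $3142$. This proves the claim.

Now $m\,n\,e$ is a $132$, which blocks the slots $m,\ldots,n-1$. If $m>1$, then $1$ lies to the right of $n$, as otherwise $m\,1\,n\,e$ is a $2143$. So $m\,n\,1\,e$ is a $2413$, which blocks the slots $1,\ldots,m-1$.
\end{proof}

\subsection{Enumeration}

Set $v=x$, and let $U$ be the total weight of the restricted strips. By Lemmas~\ref{lem:stack} and~\ref{lem:263514},
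\begin{equation}\label{eq:FU}
F=\frac1{1-x}\sum_{g\ge0}\left(\frac{xU}{1-x}\right)^g=\frac1{1-x-xU},\qquad\text{so that}\qquad x(1+U)=\alpha.
\end{equation}
Slot $0$ is never blocked, so we may write $U=dR$, where $R$ accounts for the body and its other slots.

The class is closed under skew sums, and so \eqref{eq:s} holds here too. Since $132$ and $2413$ are skew indecomposable, a slot between two skew components of a body is never blocked. For the same reason, a slot inside a skew component $\gamma$ is blocked exactly when it is blocked in $\gamma$. There are two kinds of skew components.

\medskip
\texttt{Case 1:} $\gamma$ ends with its largest entry.

\smallskip
Then $\gamma=\beta\oplus1$ for an arbitrary, possibly empty, $\beta\in\CC(263514)$. The last entry is in no occurrence of $132$ or $2413$. So the blocked slots of $\gamma$ are those of $\beta$, and if $\beta\neq\emptyset$ there is one new unblocked slot, of weight $c$. These components contribute $x(1+cR)$.

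\medskip
\texttt{Case 2:} $\gamma$ does not end with its largest entry.

\smallskip
By Lemma~\ref{lem:blocked}, no marks can be placed inside $\gamma$. By \eqref{eq:s}, these components contribute $s/q-xF=f/G-xF$.

\medskip
Splitting off the first skew component of the body, we obtain
\[
R=\left(x(1+cR)+\frac fG-xF\right)(1+dR)=\left(\frac{f(1-xG)}G+xcR\right)(1+dR).
\]
By \eqref{eq:FU}, we have $1+dR=\alpha/x$ and $qxR=(\alpha-x)(1-x)$. Substituting these gives
\[
(\alpha-x)(1-x)(1-c\alpha)=\frac{q\alpha f(1-xG)}G.
\]
On the other hand,
\[
(1-x)(1-c\alpha)=1-\alpha-x\bigl(1+(q-1)\alpha\bigr)=\frac{1-xG}F.
\]
Cancelling $(1-xG)/F$ leaves $\alpha-x=qf^2/G$, which says that $z=x$. By Lemma~\ref{lem:target}, this completes the proof of Theorem~\ref{thm:ides}.

\begin{thebibliography}{99}

\bibitem{Bloom}
J. Bloom, A refinement of Wilf-equivalence for patterns of length 4, \emph{J. Combin. Theory Ser. A} \textbf{124} (2014), 166--177.

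\bibitem{BB}
J. Bloom and A. Burstein, Egge triples and unbalanced Wilf-equivalence, \emph{Australas. J. Combin.} \textbf{64} (2016), 232--251.

\bibitem{Bona}
M. B\'ona, Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps, \emph{J. Combin. Theory Ser. A} \textbf{80} (1997), 257--272.

\bibitem{BW}
J. Bridges and M. Waite, A bijective proof of an unbalanced Wilf-equivalence, preprint (2026), arXiv:2608.21684.

\bibitem{BP}
A. Burstein and J. Pantone, Two examples of unbalanced Wilf-equivalence, \emph{J. Comb.} \textbf{6} (2015), 55--67.

\bibitem{Egge}
E. S. Egge, talk at the AMS Fall Eastern Sectional Meeting, 2012.

\bibitem{FLZ}
S. Fu, Z. Lin and J. Zeng, On two unimodal descent polynomials, \emph{Discrete Math.} \textbf{341} (2018), 2616--2626; arXiv:1507.05184.

\bibitem{LK}
Z. Lin and D. Kim, A sextuple equidistribution arising in pattern avoidance, \emph{J. Combin. Theory Ser. A} \textbf{155} (2018), 267--286.

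\bibitem{MP}
S. Miner and J. Pantone, Completing the structural analysis of the $2\times4$ permutation classes, preprint (2018), arXiv:1802.00483.

\bibitem{Stankova}
Z. Stankova, Forbidden subsequences, \emph{Discrete Math.} \textbf{132} (1994), 291--316.

\end{thebibliography}

\end{document}
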